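\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\eps{\varepsilon}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\UU{\mathcal{U}}
\def\NN{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\la{\langle}
\def\ra{\rangle}
\def\ksp{\varkappa_{\rm sp}}
\def\kray{\varkappa_{\rm ray}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The decay rate of overdamped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best exponential decay rate $\alpha(k)$ of the wave equation on a compact Riemannian manifold
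is determined asymptotically, as the gain $k$ multiplying the damping tends to infinity.
For any bounded measurable interior damping satisfying the geometric control condition,
$\alpha(k)$ is eventually given by a real eigenvalue and equals $\mu/k+{\rm O}(k^{-3})$, where $\mu$ is
the first positive eigenvalue of a weighted elliptic problem. Moreover, the rescaled semigroup converges in operator norm
to a degenerate heat flow. For boundary damping, $k\alpha(k)$ converges to the least of
three numbers, which come from a Steklov problem, from the Dirichlet eigenfunctions and from the
billiard flow. Examples show that none of the three can be omitted.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\setcounter{tocdepth}{1}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\noindent
Let $H$ and $U$ be complex Hilbert spaces, let $A$ be a nonnegative selfadjoint operator on $H$ with compact
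resolvent, and let
$$B:V={\rm dom}(A^{1/2})\to U$$
be a compact operator. Given a gain $k>0$, we consider the equation
\begin{equation}
\label{MAIN}
\ddot u+Au+kB^*B\dot u=0.
\end{equation}
It generates a contraction semigroup $S_k(t)$ on the energy space, whose {\it decay rate} is
$$
\alpha(k)=-\lim_{t\to\infty}\frac1t\log\|S_k(t)\|.
$$
For the single oscillator $\ddot u+\lambda^2u+k\dot u=0$, the rate increases up to $k=2\lambda$, and then
decreases like $\lambda^2/k$, because the solution creeps to rest without oscillating. This is called
{\it overdamping}. We are interested in its exact form for the wave equation with interior or boundary friction.

\smallskip
At a fixed gain, much is known. The positivity of $\alpha(k)$ is governed by the geometric control condition
\cite{BLR,RT}. For strings, the rate is determined by the spectrum under mild assumptions \cite{CZ1,CZ2}.
In higher dimension this is false: for smooth interior dampings, the rate is the minimum
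of the spectral gap and of the least long-time average of the damping along rays, and the latter
can be strictly smaller \cite{Le}. For dampings that are only bounded, even the characterization of
exponential stability is conjectural \cite{BG,JS}.

The harmful effect of a large friction on waves has been recognized at least since \cite{Ra}; see also
\cite{CZ1,Le}. It accounts for one inequality, since there is always a real eigenvalue close to
$-\mu/k$, where $\mu$ is the first positive eigenvalue of
\begin{equation}
\label{STEK}
Au=\mu B^*Bu.
\end{equation}
The opposite inequality is a different matter. A strong damper acts as a reflecting wall, so that
oscillating solutions lose their energy slowly as well. In finite dimension, their rates are in general
also of order $1/k$ (see \cite{FW}), and they can be the slowest ones. For instance, if $H=\mathbb{C}^2$,
$$
A=\begin{pmatrix}1&\eps\\ \eps&1\end{pmatrix}\qquad\text{and}\qquad B=(1\ \ 0),
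$$
then $\mu=1-\eps^2$, whereas $k\alpha(k)\to\eps^2/2$ for small $\eps$. For waves, one has to compare
infinitely many modes, with no spectral gap between them, and with frequencies
that may be arbitrarily large in terms of $k$. To the best of our knowledge, the following questions have remained open
in dimension greater than one, apart from explicitly solvable cases:
\begin{itemize}
\smallskip
\item[$\diamond$] {\it Does $k\alpha(k)$ converge as $k\to\infty$, and to which limit?}
\smallskip
\item[$\diamond$] {\it Is the slowest motion always a creep, or can it be an oscillation?}
\end{itemize}

\smallskip
We answer both. For every bounded measurable interior damping satisfying the
geometric control condition, the creep prevails: for large $k$ the decay rate is exactly given by
the largest real eigenvalue, and
$$\alpha(k)=\frac{\mu}{k}+{\rm O}(k^{-3})$$
[see Theorem~\ref{INT}]. In fact, $S_k(kt)$ converges in operator norm to a degenerate heat
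semigroup [see Theorem~\ref{DIFF}]. For a smooth positive damping acting on some components of the boundary, we find instead
$$\lim_{k\to\infty}k\alpha(k)=\min\{\mu,\ksp,\kray\},$$
where $\ksp$ is computed from the normal derivatives of the Dirichlet eigenfunctions and $\kray$ from the angles
of incidence of the billiard trajectories [see Theorem~\ref{BDRY}]. Each of the three numbers is
strictly the smallest in some example [see Section~\ref{APPL}]. A similar competition between a spectral and a geometric
quantity occurs in \cite{Le}, and in the large-time asymptotics of the observability constant on closed manifolds \cite{HPT}.

Both results rest on an abstract bound, which eliminates the gain from the problem [see Theorem~\ref{ABS}].
What is left is to estimate the force that the damper must exert on an oscillation in order to stay at rest.

\section{The Two Models}
\label{MODELS}

\noindent
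Let $\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\geq2$, with (possibly empty) boundary
$\Gamma$ and outer unit normal $\nu$. As usual, we assume that no geodesic has a contact of infinite order with $\Gamma$.

\subsection{Interior damping}
Let $a\in L^\infty(\Omega)$ be nonnegative and not almost everywhere zero. The problem
\begin{equation}
\label{MI}
\begin{cases}
\partial_{tt}u-\Delta u+ka\,\partial_tu=0,\\
u_{|\Gamma}=0,
\end{cases}
\end{equation}
is of the form \eqref{MAIN} with $H=U=L^2(\Omega)$, $V=H_0^1(\Omega)$ and $Bu=\sqrt a\,u$.
Here \eqref{STEK} reads $-\Delta u=\mu au$.

\subsection{Boundary damping}
Let $\Gamma$ be the disjoint union of two closed sets $\Gamma_0$ and $\Gamma_1\neq\emptyset$, and let
$a\in C^\infty(\Gamma_1)$ be strictly positive. The problem
\begin{equation}
\label{MB}
\begin{cases}
\partial_{tt}u-\Delta u=0,\\
u_{|\Gamma_0}=0,\\
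(\partial_\nu u+ka\,\partial_tu)_{|\Gamma_1}=0,
\end{cases}
\end{equation}
is of the form \eqref{MAIN} with $H=L^2(\Omega)$, $U=L^2(\Gamma_1)$,
$V=\{u\in H^1(\Omega):u_{|\Gamma_0}=0\}$ and $Bu=\sqrt a\,u_{|\Gamma_1}$. Now \eqref{STEK} is the Steklov
problem for harmonic functions with $\partial_\nu u=\mu au$ on $\Gamma_1$.

\smallskip
In both cases $A$ is the operator associated with the form $\|\nabla u\|^2$ on $V$, and its kernel
is either trivial or made of the constants.

\section{Functional Setting}

\noindent
Norms and inner products in $H$ and $U$ are written $\|\cdot\|$ and $\la\cdot,\cdot\ra$, with a subscript $\Gamma_1$
when we wish to stress that they refer to $L^2(\Gamma_1)$. We regard $A$ and $B^*B$ as operators from $V$ to $V^*$.
Setting $N=\ker A$, we assume that
\begin{center}
$B$ is injective on $N$ \quad and \quad $BV\neq BN$,
\end{center}
which is true in both models. By compactness, there is $c_0>0$ such that
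\begin{equation}
\label{POINC}
\|v\|^2\leq c_0\big(\|A^{1/2}v\|^2+\|Bv\|^2\big),\quad\forall v\in V.
\end{equation}
The quotient $V/N$, normed by $\|A^{1/2}u\|$, is identified with the complement of $N$ given by
$$V_0=\{u\in V:\,Bu\perp BN\}.$$
The relation
$$\la A^{1/2}Ku,A^{1/2}\psi\ra=\la Bu,B\psi\ra,\quad\forall u,\psi\in V_0,$$
defines a nonzero compact operator $K\geq0$ on $V_0$, and the first positive eigenvalue of \eqref{STEK} is
$$
\mu=\frac1{\|K\|}=\min_{u\in V_0,\,Bu\neq0}\frac{\|A^{1/2}u\|^2}{\|Bu\|^2}.
$$
On the energy space $\HH=(V/N)\times H$, we consider the operator
$$
\A_k(u,v)=(v,-Au-kB^*Bv),
$$
whose domain consists of the pairs with $v\in V$ and $Au+kB^*Bv\in H$. For $z=(u,v)$ in the domain,
\begin{equation}
\label{DISS}
\Re\la\A_kz,z\ra_\HH=-k\|Bv\|^2.
\end{equation}

\begin{proposition}
\label{GEN}
The operator $\A_k$ has a compact inverse and generates a contraction semigroup $S_k(t)$. Its spectrum
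consists of the numbers $s\neq0$ for which the equation
\begin{equation}
\label{PENCIL}
s^2v+ksB^*Bv+Av=0
\end{equation}
has a nonzero solution $v\in V$.
\end{proposition}

\begin{proof}
Let $(\hat u,\hat v)\in\HH$. As $B$ is injective on $N$, the class $\hat u$ has exactly one representative $v$ such that
$\hat v+kB^*Bv$ annihilates $N$. Then $Au=-\hat v-kB^*Bv$ has exactly one solution $u\in V/N$. This
gives the inverse, which is compact because so are $B$ and the embedding $V\subset H$. Generation follows from \eqref{DISS}
and the Lumer-Phillips theorem, and \eqref{PENCIL} is the eigenvalue equation after eliminating $u$.
\end{proof}

\section{The Real Spectrum}

\noindent
We locate the eigenvalues near the origin. The real ones are found, as in \cite{Fr}, through a selfadjoint
problem depending on a parameter.

\begin{proposition}
\label{REAL}
There exist $C,\delta>0$ such that, for all large $k$, the following hold:
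\begin{itemize}
\item[{\rm (i)}] $\A_k$ has real eigenvalues, and the largest one, denoted by $-\sigma_k$, satisfies
$$\frac\mu k\leq\sigma_k\leq\frac\mu k+\frac C{k^3}.$$
\item[{\rm (ii)}] Every eigenvalue $s$ with $|s|<2\delta$ is real.
\end{itemize}
\end{proposition}

\begin{proof}
For $\eps>0$, the eigenvalues of the problem $(A+\eps)v=\mu' B^*Bv$ are the numbers
$$
\mu_j(\eps)=\min_W\max_{v\in W\setminus\{0\}}\frac{\|A^{1/2}v\|^2+\eps\|v\|^2}{\|Bv\|^2},
$$
where $W$ runs over the $j$-dimensional subspaces of $V$ on which $B$ is injective. They depend continuously on $\eps$.
By \eqref{PENCIL}, a number $-\sigma<0$ is an eigenvalue of $\A_k$ if and only if
$k\sigma=\mu_j(\sigma^2)$ for some $j$.

Let $n=\dim N$. Choosing for $W$ a subspace of $N$, or the span of $N$ and of a minimizer for $\mu$, we get
$$\mu_j(\eps)\leq c\eps\quad(j\leq n),\qquad \mu_{n+1}(\eps)\leq\mu+c\eps,$$
for some $c>0$. If $j>n$, then every $W$ meets $V_0$ nontrivially, whence $\mu_j(\eps)\geq\mu$. Thus every real eigenvalue $-\sigma$ satisfies
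$\sigma\geq\min\{k/c,\mu/k\}$. For large $k$, the function $k\sigma-\mu_{n+1}(\sigma^2)$ is nonpositive at $\mu/k$ and
nonnegative at $\mu/k+4c\mu^2/k^3$. This proves (i).

If $s$ is not real and $v$ is a unit vector of $H$ solving \eqref{PENCIL}, then $s$ and $\bar s$ are the roots of
$s^2+k\|Bv\|^2s+\|A^{1/2}v\|^2$. Hence $\|A^{1/2}v\|^2=|s|^2$ and $k\|Bv\|^2\leq2|s|$. For $k\geq1$, inequality \eqref{POINC}
gives $1\leq c_0(|s|^2+2|s|)$, and (ii) follows.
\end{proof}

\section{Silent Sequences}

\noindent
When $k$ is large, a slowly decaying oscillation hardly moves the damper, while the
force $kB\dot u$ need not be small. This leads to a notion in which $k$ no longer appears.

\begin{definition}
A {\it silent sequence} consists of $\tau_n>0$, $w_n\in V$ and $g_n\in U$ such that $\tau_n$ is bounded away from zero, $g_n$ is bounded,
$$\|w_n\|^2\to\tfrac12,\qquad Bw_n\to0,$$
and
\begin{equation}
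\label{SIL}
Aw_n-\tau_n^2w_n=\tau_n(B^*g_n+r_n)\qquad\text{with}\quad r_n\to0\text{ in }H.
\end{equation}
We denote by $\varkappa_*$ the infimum of $\liminf\|g_n\|^2$ over all silent sequences, with $\varkappa_*=\infty$ if there are none.
\end{definition}

\begin{theorem}
\label{ABS}
If $0<\varkappa<\varkappa_*$, then for all large $k$
$$\min\Big\{\sigma_k,\frac\varkappa k\Big\}\leq\alpha(k)\leq\sigma_k.$$
\end{theorem}

The proof uses the following classical result \cite{Ge,Pr}, together with a lemma.

\begin{theorem}[Gearhart-Pr\"uss]
\label{GP}
If the resolvent of the generator of a strongly continuous semigroup on a Hilbert space exists and is bounded on the half-plane $\Re s>\beta$,
then the growth bound of the semigroup does not exceed $\beta$.
\end{theorem}

\begin{lemma}
\label{MAKE}
Let $k_n\to\infty$, let $z_n$ be unit vectors in the domain of $\A_{k_n}$, and let $s_n\in\mathbb C$ with $|\Im s_n|$ bounded away from zero.
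Suppose that $k_n\Re s_n$ and $\hat z_n=k_n(s_n-\A_{k_n})z_n$ are bounded. Then there is a silent sequence with
$$\|g_n\|^2=\Re\la\hat z_n,z_n\ra_\HH-k_n\Re s_n.$$
\end{lemma}

\begin{proof}
Here and in the sequel we often omit the index $n$. Write $z=(u,v)$ and $\tau=\Im s$. By \eqref{DISS}, the vector
$g=-\ii\,{\rm sgn}(\tau)\,kBv$ has the stated norm. In particular, it is bounded and $Bv\to0$.

Since $(\ii\tau-\A_k)z\to0$ and $\tau\neq0$, we can choose the representative of $u$ so that
$$
f=\ii\tau u-v\to0\ \text{ in }V,\qquad f'=\ii\tau v+Au+kB^*Bv\to0\ \text{ in }H.
$$
Split $f=f_1+f_2$, where $f_1=\mathbf 1_{[0,\tau^2]}(A)f$. By the functional calculus, both parts tend to zero in $V$, and
$\|Af_1\|+\tau^2\|f_2\|={\rm o}(|\tau|)$. The vector
$$w=\ii\tau u-f_1=v+f_2$$
satisfies $Bw\to0$ and
$$Aw-\tau^2w=|\tau|B^*g+\ii\tau f'-Af_1-\tau^2f_2,$$
which is \eqref{SIL} with frequency $|\tau|$. Pairing with $w$, we get $\tau^{-2}\|A^{1/2}w\|^2-\|w\|^2\to0$.
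The sum of these two terms equals $\|A^{1/2}u\|^2+\|v\|^2+{\rm o}(1)=1+{\rm o}(1)$. Thus $\|w\|^2\to\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ABS}]
The upper bound holds because $-\sigma_k$ is an eigenvalue. With $\delta$ as in Proposition~\ref{REAL}, we claim that for large $k$
$$
\|(s-\A_k)z\|_\HH\geq k^{-2}\|z\|_\HH\qquad\text{whenever}\quad-\frac\varkappa k\leq\Re s\leq\frac1k,\quad|\Im s|\geq\delta.
$$
Otherwise, Lemma~\ref{MAKE} would apply with $\hat z_n\to0$, giving $\varkappa_*\leq\varkappa$. As the spectrum is made of
eigenvalues, the resolvent exists and is bounded on this set. It is also bounded for $\Re s\geq1/k$, since $S_k(t)$ is a contraction.
What remains of the half-plane $\Re s\geq-\varkappa/k$ is a rectangle contained in the disc $|s|<2\delta$, where all the eigenvalues
are real. Hence Theorem~\ref{GP} applies with any $\beta>\max\{-\sigma_k,-\varkappa/k\}$.
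\end{proof}

\begin{remark}
\label{LOW}
In estimating $\varkappa_*$ from below, we may pass to a subsequence along which $\|g_n\|$ converges to its lower limit, and either $\tau_n\to\infty$ or $\tau_n\to\tau\in(0,\infty)$.
In the second case $w_n$ is bounded in $V$ by \eqref{SIL}. Taking weak limits, and using the compactness of $V\subset H$, we obtain $w\in V$ and $g\in U$ with
\begin{equation}
\label{LIM}
\|w\|^2=\tfrac12,\qquad Bw=0,\qquad Aw-\tau^2w=\tau B^*g,\qquad\|g\|\leq\lim\|g_n\|.
\end{equation}
\end{remark}

\section{Rays and Defect Measures}

\noindent
We collect here the known facts needed when $\tau_n\to\infty$. Let $Z$ be the unit cotangent bundle of $\Omega$,
where two covectors at a point of $\Gamma$ are identified if they have the same tangential part. It is a compact space, on which the
generalized geodesic flow $\varphi_t$ of Melrose and Sj\"ostrand \cite{MS} is well defined and continuous. The projections
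of its orbits on $\Omega$ are called {\it rays}.

A piece of ray $\gamma:[0,T]\to\Omega$ is {\it transversal} if its endpoints are not on $\Gamma$ and it meets $\Gamma$ finitely many times,
never tangentially. We denote by $x_j$ the points of reflection, and by $\theta_j\in[0,\frac\pi2)$ the angles between $\gamma$ and the normal.
For every $T$, the initial data of the transversal rays have full Liouville measure (see \cite[Chapter 6]{CFS}), and so are dense in $Z$.
If $X$ is a smooth real vector field, the function $X\cdot\dot\gamma$ has derivative $\nabla X(\dot\gamma,\dot\gamma)$ between reflections,
and jumps by $-2\cos\theta_j\,(X\cdot\nu)(x_j)$ at $x_j$. Therefore
\begin{equation}
\label{VIRIAL}
\Big|\int_0^T\nabla X(\dot\gamma,\dot\gamma)\,\dd t-\sum_j2\cos\theta_j\,(X\cdot\nu)(x_j)\Big|\leq2\max_\Omega|X|.
\end{equation}

Let $\Lambda$ be the square root of the Dirichlet Laplacian $-\Delta$. By elliptic regularity, if $\tau\geq1$ and
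$y=\mathbf 1_{[0,2\tau]}(\Lambda)y$, then
\begin{equation}
\label{BERN}
\|y\|_{H^j(\Omega)}\leq C_j\tau^j\|y\|,\quad j=0,1,2,\ldots
\end{equation}
Given $\tau_n\to\infty$, we set
$$
D_n=\Lambda-\tau_n,\qquad\UU_n(t)=\e^{-\ii tD_n},\qquad\Pi_n=\mathbf 1_{[-\sqrt{\tau_n},\sqrt{\tau_n}]}(D_n).
$$
A sequence $y_n$ is {\it localized} if $y_n=\Pi_ny_n$ and both $y_n$ and $D_ny_n$ are bounded in $L^2(\Omega)$. Note that, for any sequence $f_n$,
\begin{equation}
\label{CUT}
f_n\text{ and }D_nf_n\text{ bounded}\quad\Rightarrow\quad\Pi_nf_n\text{ localized, and }f_n-\Pi_nf_n\to0.
\end{equation}
Let $\PP$ be the algebra of the ($n$-dependent) differential operators generated by the smooth functions and by the operators
$(\ii\tau_n)^{-1}Y$, where $Y$ is a smooth real vector field tangent to $\Gamma$. Replacing $(\ii\tau_n)^{-1}Y$ by $\xi(Y)$, we obtain the principal
symbol $p\in C(Z)$ of $P\in\PP$. These symbols are dense in $C(Z)$, by the Stone-Weierstrass theorem.

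\begin{theorem}[Propagation of defect measures]
\label{PROP}
Every localized sequence has a subsequence for which there is a finite positive measure $\m$ on $Z$ such that
$$
\la P\,\UU_n(t)y_n,\UU_n(t)y_n\ra\to\int_Zp\circ\varphi_t\,\dd\m,\qquad\forall P\in\PP,\ \forall t\in\R.
$$
\end{theorem}

\begin{remark}
This is the invariance under the generalized flow of the defect measure of a sequence of Dirichlet waves, proved in
\cite[Appendix]{Le} and \cite{BL} (see also \cite{GL}), applied to $\e^{-\ii t\Lambda}y_n$. In those papers the measure lives in space-time, and is
tested against interior and tangential operators of order zero. Our formulation follows from three observations. The waves have time frequency
$\tau_n(1+{\rm o}(1))$, so that $\tau_n$ can be replaced by $|\partial_t|$. The normal derivatives in $P$ have coefficients vanishing on $\Gamma$, so that
by \eqref{BERN} they contribute arbitrarily little in a thin collar. Finally, the left-hand side is equicontinuous in $t$, so that
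one can evaluate at fixed times.
\end{remark}

\section{The Overdamping Laws}

\noindent
We say that an interior damping $a$ satisfies the {\it geometric control condition} if there is a relatively open set
$\omega\subset\Omega$, met by every ray, on which $a$ is almost everywhere bounded below by a positive constant.
No regularity is required, and $a$ is arbitrary outside $\omega$.

\begin{theorem}
\label{INT}
Consider \eqref{MI}, and let $a$ satisfy the geometric control condition. Then $\alpha(k)=\sigma_k$ for all large $k$. In particular,
$$\alpha(k)=\frac\mu k+{\rm O}(k^{-3})\quad\text{as }k\to\infty.$$
\end{theorem}

\begin{remark}
If $a$ is continuous and the condition fails, then $\alpha(k)=0$ for every $k$ (cf.\ \cite{BLR,Le}). So the behavior of $\alpha(k)$ is now known
for all continuous dampings.
\end{remark}

For $t>0$, define the contraction $\Sigma(t)$ on $\HH$ by
$$\Sigma(t)(u,v)=(\e^{-t/K}u,0),$$
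where $\e^{-t/K}$ is zero on the kernel of $K$. This is the flow of the degenerate heat equation $a\,\partial_tu=\Delta u$, and
$\|\Sigma(t)\|=\e^{-\mu t}$.

\begin{theorem}
\label{DIFF}
Under the assumptions of Theorem \ref{INT}, for every $t>0$
$$\lim_{k\to\infty}\|S_k(kt)-\Sigma(t)\|=0.$$
\end{theorem}

For problem \eqref{MB} we need two more quantities. The first is
$$
\ksp=\inf\frac1{2\lambda^2}\int_{\Gamma_1}\frac{|\partial_\nu\phi|^2}{a},
$$
the infimum being taken over all $\phi\in H_0^1(\Omega)$ and $\lambda>0$ with $-\Delta\phi=\lambda^2\phi$ and $\|\phi\|=1$. The second is
$$
\kray=\lim_{T\to\infty}\,\inf_\gamma\,\frac1T\sum_{x_j\in\Gamma_1}\frac{2\cos\theta_j}{a(x_j)},
$$
where $\gamma$ runs over the transversal rays of length $T$. The existence of the limit is part of Lemma~\ref{FIELD} below.

\begin{theorem}
\label{BDRY}
For problem \eqref{MB},
$$\lim_{k\to\infty}k\alpha(k)=\min\{\mu,\ksp,\kray\}.$$
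If $\mu<\min\{\ksp,\kray\}$, then $\alpha(k)=\sigma_k$ for all large $k$.
\end{theorem}

The next four sections contain the proofs.

\section{Proof of Theorem \ref{INT}}

\noindent
We show that there are no silent sequences. The point is that a wave which is small on a measurable set has small
derivatives on that set, so that a force acting there cannot change its momentum.

\begin{lemma}
\label{HOLES}
If $y_n$ is localized and $\sqrt a\,y_n\to0$, then $\sqrt a\,Py_n\to0$ for every $P\in\PP$.
\end{lemma}

\begin{proof}
Let $I$ be the unit cube of $\R^d$. We claim that for every $\eps>0$ there is $C_\eps$ such that
$$
\int_Ib|\nabla y|^2\leq\eps\|y\|_{H^2(I)}^2+C_\eps\int_Ib|y|^2
$$
for all $y\in H^2(I)$ and all measurable $b:I\to[0,1]$. If not, there are unit vectors $y_j\in H^2(I)$ and weights $b_j$ with
$\int b_j|\nabla y_j|^2\geq\eps$ and $\int b_j|y_j|^2\to0$. Along a subsequence, $y_j\to y$ in $H^1(I)$ and $b_j\to b$ weakly$^*$ in $L^\infty(I)$.
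Then $\int b|y|^2=0$ and $\int b|\nabla y|^2\geq\eps$. This is impossible, since $\nabla y=0$ almost everywhere on $\{y=0\}$ (see \cite[Lemma 7.7]{GT}).

Now cover $\Omega$ by finitely many closed coordinate cubes, and divide each of them into cubes of side comparable to $1/\tau$.
Rescaling and summing, we find (with a new $C_\eps$, independent of $\tau\geq1$)
$$
\tau^{-2}\int_\Omega a|\nabla y|^2\leq\eps\sum_{j=0}^2\tau^{-2j}\|y\|^2_{H^j(\Omega)}+C_\eps\int_\Omega a|y|^2.
$$
Consequently, the class of sequences satisfying $\sqrt a\,y_n\to0$ and $\|y_n\|_{H^j(\Omega)}={\rm O}(\tau_n^j)$ for all $j$ is stable under
the generators of $\PP$. By \eqref{BERN}, it contains the given sequence.
\end{proof}

For real functions $\chi\in C^\infty(\Omega)$ and $\rho\in C_c^\infty(\R)$, we introduce the selfadjoint operators
$$
Q_n=\int_\R\rho(t)\,\UU_n(-t)\chi\,\UU_n(t)\,\dd t.
$$

\begin{lemma}
\label{EGOROV}
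If $y_n$ is localized and $\sqrt a\,y_n\to0$, then $\sqrt a\,Q_ny_n\to0$.
\end{lemma}

\begin{proof}
We may assume $\|y\|\leq1$. Let $q=\int\rho(t)\,\chi\circ\varphi_t\,\dd t\in C(Z)$. Given $\eps\in(0,\frac12)$, pick $P\in\PP$ with $\max|q-p|\leq\eps$.

We first check that $DQy$ and $DPy$ are bounded. From the formula
$$\UU(s)Qy=\int_\R\rho(t+s)\,\UU(-t)\chi\,\UU(t+s)y\,\dd t$$
we get $\|DQy\|\leq C(\|y\|+\|Dy\|)$ by differentiating at $s=0$. The function $Py$ vanishes on $\Gamma$, because $P$ is built from tangent fields.
Hence, by \eqref{BERN},
$$
\tau\|DPy\|\leq\|(\Delta+\tau^2)Py\|\leq\|P(\Lambda+\tau)Dy\|+\|[\Delta,P]y\|={\rm O}(\tau).
$$
By \eqref{CUT}, the sequence $f=\Pi(Q-P)y$ is localized and $f-(Q-P)y\to0$.

Theorem~\ref{PROP} shows that, for every localized sequence $h$ and along any subsequence,
$$\limsup|\la(Q-P)h,h\ra|\leq\eps\limsup\|h\|^2.$$
Pass to a subsequence along which $\|f\|$ tends to its upper limit $\ell$, and the four norms $\|y+\ii^jf\|$ converge. By polarization,
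$$\ell^2=\lim\la(Q-P)y,f\ra\leq\eps(1+\ell^2),$$
so that $\ell^2\leq2\eps$. In view of Lemma~\ref{HOLES}, we conclude that
$\limsup\|\sqrt a\,Qy\|^2\leq2\eps\|a\|_{L^\infty}$ along the whole sequence, and $\eps$ is arbitrary.
\end{proof}

\begin{proposition}
\label{NONE}
Under the assumptions of Theorem \ref{INT}, we have $\varkappa_*=\infty$.
\end{proposition}

\begin{proof}
Suppose that a silent sequence exists. By Remark~\ref{LOW}, there are two cases.

\smallskip
\noindent
{\sc Bounded frequencies.} The function $w$ in \eqref{LIM} belongs to $H^2(\Omega)$, vanishes almost everywhere on $\{a>0\}$, and solves
$$-\Delta w-\tau^2w=\tau\sqrt a\,g.$$
Applying \cite[Lemma 7.7]{GT} twice, we see that the left-hand side vanishes almost everywhere on $\{a>0\}$. The right-hand side vanishes on the
complement. So $w$ is an eigenfunction which is zero on $\omega$, against unique continuation.

\smallskip
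\noindent
{\sc Diverging frequencies.} Equation \eqref{SIL} reads $Dw=\tau(\Lambda+\tau)^{-1}(\sqrt a\,g+r)$. By \eqref{CUT}, the sequence $y=\Pi w$ is localized, and
$$
\|y\|^2\to\tfrac12,\qquad\sqrt a\,y\to0,\qquad2Dy=\Pi(\sqrt a\,g)+{\rm o}(1).
$$
Let $\m$ be given by Theorem~\ref{PROP}, so that $\m(Z)=\frac12$. Take a smooth $\chi\geq0$ with $\{\chi>0\}=\omega$, and set
$$
\psi_n(t)=\la\chi\,\UU_n(t)y_n,\UU_n(t)y_n\ra,\qquad\psi(t)=\int_Z\chi\circ\varphi_t\,\dd\m.
$$
Then $\psi_n\to\psi$ pointwise and boundedly. As in the previous proof, $\Pi Qy-Qy\to0$. Thus, for every real $\rho\in C_c^\infty(\R)$,
$$
\int_\R\rho\,\psi_n'\,\dd t=2\Im\la Dy,Qy\ra=\Im\la g,\sqrt a\,Qy\ra+{\rm o}(1),
$$
which tends to zero by Lemma~\ref{EGOROV}. Hence the continuous function $\psi$ is constant. Since $\chi\leq Ca$, we have $\psi(0)=0$, and so
$$\int_Z\Big(\int_\R\e^{-|t|}\,\chi\circ\varphi_t\,\dd t\Big)\dd\m=0.$$
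The inner integral is positive on the whole of $Z$, because every ray meets $\omega$. This contradicts $\m(Z)=\frac12$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{INT}]
Apply Theorem~\ref{ABS} with $\varkappa=2\mu$, and recall Proposition~\ref{REAL}.
\end{proof}

\section{Proof of Theorem \ref{DIFF}}

\noindent
The Laplace transforms of $S_k(kt)$ and $\Sigma(t)$ are
$$
R_k(\zeta)=(\zeta-k\A_k)^{-1}\qquad\text{and}\qquad R(\zeta)(\hat u,\hat v)=\big(K(1+\zeta K)^{-1}\hat u,0\big).
$$
On the line $\Re\zeta=1$, we have $\|R_k(\zeta)\|\leq1$ and $\|R(\zeta)\|\leq1/|\zeta|$.

\begin{lemma}
\label{RES}
As $k\to\infty$, $\|R_k(\zeta)-R(\zeta)\|\to0$ uniformly on the line $\Re\zeta=1$.
\end{lemma}

\begin{proof}
Take sequences $k\to\infty$, $\zeta$ on the line, and unit vectors $\hat z=(\hat u,\hat v)$. Let $z=(u,v)=R_k(\zeta)\hat z$ and $s=\zeta/k$.
It suffices to show that $z-R(\zeta)\hat z\to0$ along a subsequence.

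If $|\Im s|$ is bounded away from zero along a subsequence, then $R(\zeta)\to0$ there. Also $z\to0$, since otherwise Lemma~\ref{MAKE}, applied to
$z/\|z\|_\HH$, would contradict Proposition~\ref{NONE}.

In the remaining case $s\to0$. Choosing $u,\hat u\in V_0$, the resolvent equation becomes
$$
kv-(\zeta u-\hat u)\in N,\qquad sv+Au+kB^*Bv=\hat v/k.
$$
The first relation gives $A^{1/2}v\to0$, while \eqref{DISS} gives $Bv\to0$. Hence $v\to0$ by \eqref{POINC}. Testing the second one on $V_0$, we obtain
$(1+\zeta K)u=K\hat u+{\rm o}(1)$. As $\|(1+\zeta K)^{-1}\|\leq1$, the claim follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{DIFF}]
We use the Plancherel argument familiar from the characterization of norm continuous semigroups \cite{Yo}. For unit vectors $z,z'\in\HH$,
$$
\int_\R\|R_k(1+\ii\eta)z\|_\HH^2\,\dd\eta\leq\pi,\qquad\int_\R\|R_k(1+\ii\eta)^*z'\|_\HH^2\,\dd\eta\leq\pi.
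$$
So the Fourier inversion formula
$$
t^2\e^{-t}\la S_k(kt)z,z'\ra_\HH=\frac1\pi\int_\R\e^{\ii\eta t}\la R_k(1+\ii\eta)^3z,z'\ra_\HH\,\dd\eta
$$
holds with an absolutely convergent integral, and the range $|\eta|>L$ contributes at most $\sup_{|\eta|>L}\|R_k(1+\ii\eta)\|$.
The same is true for $\Sigma(t)$ and $R$. Subtracting, and using Lemma~\ref{RES} on both ranges, we arrive at
$$\limsup_{k\to\infty}t^2\e^{-t}\|S_k(kt)-\Sigma(t)\|\leq\frac2L$$
for every $L>0$.
\end{proof}

\section{Proof of Theorem \ref{BDRY}: The Lower Bound}

\noindent
From now on we deal with \eqref{MB}. A Rellich multiplier converts the losses at the boundary into an interior quantity,
for rays and for waves alike. This spares us any separate analysis of glancing rays.

\begin{lemma}
\label{FIELD}
There is a smooth real vector field $X$, equal to $\nu/a$ on $\Gamma_1$ and to zero near $\Gamma_0$, with the following properties:
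\begin{itemize}
\item[{\rm (i)}] The function $b(x,\xi)=\nabla X(\xi,\xi)$ belongs to $C(Z)$. There is $P\in\PP$ with symbol $2b$ such that
$[-\Delta,X]-\tau_n^2P$ is a fixed operator of order at most one.
\item[{\rm (ii)}] If $y$ is a finite combination of Dirichlet eigenfunctions, then $|\partial_\nu Xy|\leq C|\partial_\nu y|$ on $\Gamma_1$.
\item[{\rm (iii)}] The limit defining $\kray$ exists, and
$$\kray=\lim_{T\to\infty}\min_Z\frac1T\int_0^Tb\circ\varphi_t\,\dd t.$$
\end{itemize}
\end{lemma}

\begin{proof}
Near $\Gamma_1$, write the metric as $G=\dd r^2+h_r$, where $r$ is the distance to $\Gamma_1$. Let $c=1/a$, and let $\nabla'c$ be its gradient on $\Gamma_1$, both
extended independently of $r$. We set
$$X=-c\,\partial_r+r\,\nabla'c$$
for small $r$, and cut it off further inside. The form $2b$ is the Lie derivative $\mathcal L_XG$. For small $r$,
$$
\mathcal L_XG(\partial_r,\partial_r)=0,\qquad\mathcal L_XG(\partial_r,\partial_j)=-\partial_jc+h_r(\nabla'c,\partial_j)={\rm O}(r),
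$$
where $\partial_j$ are the tangential coordinate fields. Hence $2b$ is a finite sum of products $\xi(Y)\xi(Y')$ with $Y,Y'$ tangent to $\Gamma$.
As $2b$ is the principal symbol of $[-\Delta,X]$, this proves (i).

In (ii) we have $y=\Delta y=0$ on $\Gamma_1$. Thus, on $\Gamma_1$, the derivative $\partial_r^2y$ is a fixed smooth multiple of $\partial_ry$, and
$\partial_rXy=-c\,\partial_r^2y$.

The limit in (iii) exists since $T\mapsto\min_Z\int_0^Tb\circ\varphi_t\,\dd t$ is superadditive. By continuity, the minimum equals the infimum over the transversal
rays, and we conclude by \eqref{VIRIAL}.
\end{proof}

Let $w\in V$ with $\Delta w\in L^2(\Omega)$ and $\partial_\nu w\in L^2(\Gamma_1)$, and let $y$ be as in (ii). Green's formula for $w$ and $Xy$ yields, for every real $\tau$,
\begin{align}
\label{REL}
\la\partial_\nu w,a^{-1}\partial_\nu y\ra_{\Gamma_1}&=\la w,[-\Delta,X]y\ra+\la w,\partial_\nu Xy\ra_{\Gamma_1}\\
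\notag&\quad-\la w,X(\Delta+\tau^2)y\ra+\la(\Delta+\tau^2)w,Xy\ra.
\end{align}
Taking $w=y$ and $\tau=l+1$, and using \eqref{BERN}, we recover the known bound (cf.\ \cite{BH})
\begin{equation}
\label{HID}
\|\partial_\nu y\|_{\Gamma_1}\leq C(l+1)\|y\|\qquad\text{if}\quad y=\mathbf 1_{[l,l+1]}(\Lambda)y,\quad l\geq0.
\end{equation}

\begin{proposition}
\label{LOWER}
For problem \eqref{MB}, we have $\varkappa_*\geq\min\{\ksp,\kray\}$.
\end{proposition}

\begin{proof}
A silent sequence now satisfies
$$
-\Delta w-\tau^2w=\tau r,\qquad\partial_\nu w=\tau\sqrt a\,g\ \text{ on }\Gamma_1,\qquad\|w\|_{\Gamma_1}\to0.
$$
We follow again Remark~\ref{LOW}.

\smallskip
\noindent
{\sc Bounded frequencies.} The limit $w$ in \eqref{LIM} is a Dirichlet eigenfunction with eigenvalue $\tau^2$, and $\partial_\nu w=\tau\sqrt a\,g$ on $\Gamma_1$.
Taking $\phi=\sqrt2\,w$ in the definition of $\ksp$, we get $\|g\|^2\geq\ksp$.

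\smallskip
\noindent
{\sc Diverging frequencies.} Let $\phi_j$ be an orthonormal basis with $\Lambda\phi_j=\lambda_j\phi_j$. By Green's formula,
$$
(\lambda_j^2-\tau^2)\la w,\phi_j\ra=\tau\la r,\phi_j\ra-\la w,\partial_\nu\phi_j\ra_{\Gamma_1},
$$
while the dual form of \eqref{HID} is
$$\sum_{l\leq\lambda_j<l+1}|\la w,\partial_\nu\phi_j\ra_{\Gamma_1}|^2\leq C(l+1)^2\|w\|_{\Gamma_1}^2.$$
Let $0<\eps\leq\frac12$ and $\tau\geq1$. If $l\leq\lambda_j<l+1$ and $|\lambda_j-\tau|>\eps$, then
$$|\lambda_j^2-\tau^2|\geq(l+\tau)\max\{\eps,|l-\tau|-1\}.$$
Summing over $l=0,1,2,\ldots$, we obtain
$$
\sum_{|\lambda_j-\tau|>\eps}|\la w,\phi_j\ra|^2\leq\frac C{\eps^2}\big(\|r\|^2+\|w\|^2_{\Gamma_1}\big).
$$
Hence, if $\eps_n\to0$ slowly enough, the localized sequence $y_n=\mathbf 1_{[-\eps_n,\eps_n]}(D_n)w_n$ satisfies
$$w-y\to0\qquad\text{and}\qquad Dy\to0.$$
Let $\m$ be given by Theorem~\ref{PROP}. It has mass $\frac12$, and it is invariant under $\varphi_t$ because $\UU(t)y-y\to0$. By Lemma~\ref{FIELD}(iii),
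$$\ell=\int_Z2b\,\dd\m\geq\kray.$$
Now divide \eqref{REL} by $\tau^2$. By Lemma~\ref{FIELD}(i), the first term on the right tends to $\ell$. The second one tends to zero by
Lemma~\ref{FIELD}(ii) and \eqref{HID}, and so do the last two by \eqref{BERN}. The same holds with $y$ in place of $w$. Setting $e=\tau^{-1}a^{-1/2}\partial_\nu y$, we have thus proved that
$$\la g,e\ra_{\Gamma_1}\to\ell\qquad\text{and}\qquad\|e\|^2_{\Gamma_1}\to\ell.$$
Expanding $\|g-e\|^2_{\Gamma_1}\geq0$, we conclude that $\lim\|g\|^2\geq\ell\geq\kray$.
\end{proof}

Together with Theorem~\ref{ABS} and Proposition~\ref{REAL}, this gives
\begin{equation}
\label{LB}
\liminf_{k\to\infty}k\alpha(k)\geq\min\{\mu,\ksp,\kray\},
\end{equation}
as well as the last assertion of Theorem~\ref{BDRY}.

\section{Proof of Theorem \ref{BDRY}: The Upper Bound}

\noindent
It remains to produce slowly decaying solutions from eigenfunctions and from rays.

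\begin{lemma}
\label{UPSP}
We have $\limsup_{k\to\infty}k\alpha(k)\leq\ksp$.
\end{lemma}

\begin{proof}
Let $E$ be the eigenspace of $\Lambda$ for an eigenvalue $\lambda$, and define $\Theta:E\to L^2(\Gamma_1)$ by $\Theta\phi=\partial_\nu\phi$.
This map is injective by unique continuation. Let $\varkappa_\lambda>0$ be the least eigenvalue of $(2\lambda^2)^{-1}\Theta^*a^{-1}\Theta$.
Since $\ksp=\inf_\lambda\varkappa_\lambda$, it is enough to find eigenvalues of $\A_k$ of the form
$$s=\ii\lambda+\zeta_k/k\qquad\text{with}\qquad\zeta_k\to-\varkappa_\lambda.$$

Let $J:L^2(\Gamma_1)\to L^2(\Omega)$ be the (bounded) harmonic extension with zero data on $\Gamma_0$. For $h\in H^1(\Gamma_1)$ and $s\neq\ii\lambda$ close to $\ii\lambda$, the solution of
$\Delta v=s^2v$ with the same boundary values as $Jh$ is $v=Jh-s^2(\Lambda^2+s^2)^{-1}Jh$. Its normal derivative on $\Gamma_1$ is
$$
\NN(s)h=\NN_0h+s^2J^*\big(1-s^2(\Lambda^2+s^2)^{-1}\big)Jh,
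$$
where $\NN_0$ is the Dirichlet-to-Neumann operator, which is selfadjoint with domain $H^1(\Gamma_1)$. As $J^*=-\lambda^{-2}\Theta$ on $E$, we can write
$$
\NN(s)=\NN_0+M(s)-\frac{\Theta\Theta^*}{s^2+\lambda^2},
$$
with $M(s)$ bounded and holomorphic near $\ii\lambda$. By \eqref{PENCIL}, the number $s$ is an eigenvalue if $\NN(s)+ksa$ is not injective.
For $s=\ii\lambda+\zeta/k$ with $\zeta\neq0$, this means that
\begin{equation}
\label{GRU}
F_k(\zeta)h=\frac{\Theta\Theta^*h}{2\ii\lambda\zeta+\zeta^2/k},\qquad\text{where}\quad F_k(\zeta)=\frac{\NN_0+M(s)}k+sa,
\end{equation}
has a nonzero solution.

The operator $k^{-1}\NN_0+\ii\lambda a$ has imaginary part at least $\lambda\min a$, so it is invertible, uniformly in $k$. For bounded $\zeta$, it differs from
$F_k(\zeta)$ by ${\rm O}(1/k)$. Since the range of $\Theta$ consists of smooth functions, it follows that
$F_k(\zeta)^{-1}\Theta=(\ii\lambda a)^{-1}\Theta+{\rm O}(1/k)$. Therefore, locally uniformly in $\zeta$,
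$$
2\ii\lambda\zeta+\frac{\zeta^2}k-\Theta^*F_k(\zeta)^{-1}\Theta\ \to\ 2\ii\lambda\Big(\zeta+\frac{\Theta^*a^{-1}\Theta}{2\lambda^2}\Big)
$$
as operators on $E$. By the Hurwitz theorem applied to the determinants, there are $\zeta_k\to-\varkappa_\lambda$ at which the left-hand side annihilates some $\phi\neq0$.
Then $h=F_k(\zeta_k)^{-1}\Theta\phi$ is a nonzero solution of \eqref{GRU}.
\end{proof}

The bound by $\kray$ comes from the law of Sabine type according to which a beam is attenuated by the product of the reflection
coefficients along its ray (see \cite{Ga} for its spectral counterpart).

\begin{lemma}
\label{UPRAY}
We have $\limsup_{k\to\infty}k\alpha(k)\leq\kray$.
\end{lemma}

\begin{proof}
Fix $k\geq2/\min a$ and a transversal ray of length $T$ with $m$ reflections. The construction of Ralston \cite{Ral} for the Dirichlet problem attaches to its segments
Gaussian beams $u_0,\ldots,u_m$ with the following properties, as their frequency tends to infinity.
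\begin{itemize}
\item Each $u_j$ solves the wave equation in $(0,T)\times\Omega$ up to ${\rm o}(1)$ in $L^2$.
\item Only $u_0$ is present at time $0$ and only $u_m$ at time $T$. Their Cauchy data at those times are supported away from $\Gamma$ and have norm $1+{\rm o}(1)$ in $\HH$.
\item The boundary traces of their first derivatives are bounded in $L^2$ and concentrate at the reflections.
Near the $j$-th reflection, the trace of $u_{j-1}+u_j$ tends to zero in $C^2$ and, in $L^2((0,T)\times\Gamma)$,
$$\partial_\nu u_{j-1}=-\cos\theta_j\,\partial_tu_{j-1}+{\rm o}(1),\qquad\partial_\nu u_j=\cos\theta_j\,\partial_tu_j+{\rm o}(1).$$
\end{itemize}
Set $R_j=1$ if $x_j\in\Gamma_0$, and
$$R_j=\frac{ka(x_j)-\cos\theta_j}{ka(x_j)+\cos\theta_j}\qquad\text{if }x_j\in\Gamma_1.$$
After a correction which is ${\rm o}(1)$ in $C^2$, the function $\sum_jR_1\cdots R_j\,u_j$ vanishes on $\Gamma_0$. It satisfies the wave equation
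and the boundary condition on $\Gamma_1$ with errors $f$ and $f'$ that tend to zero in $L^2$. Its difference $z=(u,\partial_tu)$ from the exact solution with the same initial data obeys
$$
\frac12\frac{\dd}{\dd t}\|z\|_\HH^2\leq\|f\|\,\|z\|_\HH+\frac1{4k}\|a^{-1/2}f'\|^2_{\Gamma_1},
$$
and so tends to zero. We conclude that $\|S_k(T)\|\geq R_1\cdots R_m$.

Since $\log\frac{1+x}{1-x}\leq2x(1+x)$ for $0\leq x\leq\frac12$, this implies
$$
-\log\|S_k(T)\|\leq\frac1k\Big(1+\frac1{k\min a}\Big)\sum_{x_j\in\Gamma_1}\frac{2\cos\theta_j}{a(x_j)}.
$$
We take the infimum over the rays, divide by $T$, and let first $T\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{BDRY}]
Lemmas~\ref{UPSP} and \ref{UPRAY}, together with $k\alpha(k)\leq k\sigma_k\to\mu$, provide the inequality opposite to \eqref{LB}.
\end{proof}

\section{Applications}
\label{APPL}

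\noindent
We show that each number in Theorem~\ref{BDRY} can be strictly smaller than the other two. Throughout, $\Gamma_1=\Gamma$.

\subsection{Star-shaped domains: the creep is slowest}

\begin{corollary}
Let $\Omega\subset\R^d$ be as in Section~\ref{MODELS}, with $x\cdot\nu>0$ on $\Gamma$, and let $a=1/(x\cdot\nu)$. Then $\ksp=\kray=1$ and
$$\lim_{k\to\infty}k\alpha(k)=\mu\leq1.$$
Unless $\Omega$ is a ball, we have $\mu<1$ and $\alpha(k)=\mu/k+{\rm O}(k^{-3})$.
\end{corollary}

\begin{proof}
Rellich's identity $\int_\Gamma(x\cdot\nu)|\partial_\nu\phi|^2=2\lambda^2$ gives $\ksp=1$, and \eqref{VIRIAL} with $X=x$ gives $\kray=1$.
Let $\bar x$ be the barycenter of $\Gamma$ with weight $a$. As in \cite{Br}, we use the coordinates of $x-\bar x$ as test functions, to get
$\mu\int_\Gamma a|x-\bar x|^2\leq d|\Omega|$. On the other hand,
$$
(d|\Omega|)^2=\Big(\int_\Gamma(x-\bar x)\cdot\nu\Big)^2\leq\int_\Gamma a|x-\bar x|^2\int_\Gamma x\cdot\nu=d|\Omega|\int_\Gamma a|x-\bar x|^2.
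$$
Hence $\mu\leq1$. Equality forces $x-\bar x$ to be parallel to $\nu$ on $\Gamma$, and then $\Omega$ is a ball.
\end{proof}

\subsection{The disc: a ray is slowest}
Let $\Omega$ be the unit disc. Take $1\leq a\leq2$, with $a=2$ at two antipodal points and $a=1$ outside a set of length $\eps$.
The ray bouncing between those points shows that $\kray\leq\frac12$.

Each Dirichlet eigenspace is spanned by $J_n(\lambda r)\e^{\pm\ii n\theta}$ for a single $n$ (see \cite[\S15.28]{Wa}). So $|\partial_\nu\phi|^2$ does not exceed twice its mean,
and Rellich's identity gives $\ksp\geq1-\eps/\pi$. Finally, if $u$ has zero mean on $\Gamma$, then
$$\int_\Gamma a|u|^2\leq\int_\Gamma|u|^2+\sqrt\eps\,\|u\|^2_{L^4(\Gamma)}\leq(1+C\sqrt\eps)\|\nabla u\|^2,$$
whence $\mu\geq(1+C\sqrt\eps)^{-1}$. For small $\eps$, we thus have $\kray<\min\{\mu,\ksp\}$.

\subsection{A flared cap: an eigenfunction is slowest}
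Let $\Omega=\{r\leq R\}$ with $R=\pi/4$, endowed with the metric $\dd r^2+f(r)^2\dd\theta^2$, where
$$f(r)=\sin r+\beta\Big(\frac{r-R}\eps\Big).$$
Here $\beta\geq0$ is smooth and convex, vanishes on $(-\infty,-1]$, and $\beta(0)=1$. We take $a=1$. By separation of variables, $\mu=1/f(R)<1$.

Since $\beta\leq\beta'$ on $[-1,0]$, we have $rf'\geq Rf$ for small $\eps$. Hence the field $X=(r/R)\partial_r$ satisfies $\nabla X(\xi,\xi)\geq1$ for unit vectors $\xi$,
and \eqref{VIRIAL} gives $\kray\geq1$.

For the normalized ground state $\phi$, Rellich's identity with the conformal field $f\partial_r$ reads
$$\frac1{2\lambda^2}\int_\Gamma|\partial_\nu\phi|^2=\mu\int_\Omega f'|\phi|^2.$$
The function $\phi$ is radial and bounded in $H_0^1$ as $\eps\to0$. So it cannot concentrate at the pole, and $|\phi|^2\leq C\eps$ for $r\geq R-\eps$. It follows that
$\int_\Omega f'|\phi|^2\leq1-c+C\eps$, with $c>0$ independent of $\eps$. For small $\eps$, we conclude that $\ksp<\mu<\kray$.

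\section{Further Developments}

\noindent
Three related problems are not covered by our results.

\medskip
\noindent
{\bf I.} In Theorem~\ref{BDRY} the coefficient is positive on whole components of the boundary. If it is allowed to vanish on part of a component, the formal limit
is a mixed Dirichlet-Neumann problem, to which Theorem~\ref{PROP} does not apply.

\medskip
\noindent
{\bf II.} A discontinuous interior damping may stabilize the equation even though the geometric control condition fails \cite{BG}. We do not know whether
$k\alpha(k)\to\mu$ for all such dampings. By Theorem~\ref{ABS}, it would suffice to prove $\varkappa_*\geq\mu$.

\medskip
\noindent
{\bf III.} Proposition~\ref{NONE} is proved by contradiction. It shows that, with interior damping, oscillations decay faster than any multiple of $1/k$,
but it gives no explicit rate for them, nor for the convergence in Theorem~\ref{DIFF}.

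\end{document}
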